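# A short proof of Catoni's effective temperature theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catoni (2006) constructed an empirical bound that compares any randomized classifier with a Gibbs prior. He proved that the Gibbs posterior tuned by this bound adapts to unknown margin and complexity parameters. We give a short, self-contained proof for the same bound and the same estimator, with explicit constants. The long analysis of the bound is replaced by one deterministic lemma about free energies and one exponential moment. We also give a short proof of a sharper form of the main Vapnik-type bound in the same paper.

## 1. Statement and previous work

### 1.1 Setting

Let $(X_i,Y_i)$, $1\le i\le N$, be independent, not necessarily identically distributed, with labels in a finite set. Let $(f_\theta)_{\theta\in\Theta}$ be a jointly measurable family of classifiers. Put $\sigma_i(\theta)=\mathbf 1\{f_\theta(X_i)\ne Y_i\}$ and
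$$
r(\theta)=\frac1N\sum_i\sigma_i(\theta),\qquad m(\theta,\theta')=\frac1N\sum_i|\sigma_i(\theta)-\sigma_i(\theta')|,\qquad R=\mathbb E r,\qquad M=\mathbb E m .
$$
We write $\rho(g)=\int g\,d\rho$, and $K$ for the Kullback–Leibler divergence. When an argument of $m$ is a probability measure, it is integrated out. The triangle inequality for $m$ survives this integration.

Fix a prior $\pi$. The Gibbs prior and Gibbs posterior are the probability measures
$$
\pi_\lambda\propto e^{-\lambda R}\pi,\qquad \hat\pi_\lambda\propto e^{-\lambda r}\pi .
$$
The *effective temperature* of $\rho$ is the value $1/\beta$ at which $\rho(R)=\pi_\beta(R)$.

Fix $\epsilon\in(0,1)$ and an atomic probability measure $\nu$ on $(0,\infty)$. For atoms $\beta,\gamma$ of $\nu$, put
$$
t=\tanh\frac\gamma N,\qquad C=N\log\cosh\frac\gamma N,\qquad L=-\log\big[\epsilon\,\nu(\beta)\nu(\gamma)\big],
$$
$$
F_a(z)=-N\log(1-tz)-az,\qquad V_\lambda(\rho)=\log\hat\pi_\lambda\big(e^{C m(\rho,\cdot)}\big)\ge0 .
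$$
The function $F_a$ is convex, $F_a(0)=0$, and $F_a(z)\ge(Nt-a)z$. If $a<Nt$, it is an increasing bijection from $[0,1/t)$ onto $[0,\infty)$, and
$$
0\le F_a^{-1}(v)\le \frac{v}{Nt-a}\qquad(v\ge0). \tag{1}
$$
Catoni's empirical bound is
$$
B(\rho,\beta,\gamma)=\inf_{\lambda_1,\lambda_2}\Big\{K(\rho,\hat\pi_{\lambda_1})+(\gamma-\lambda_1)\big[(\rho-\hat\pi_{\lambda_2})(r)+s(\lambda_2)\big]+V_{\lambda_1}(\rho)+L\Big\}, \tag{2}
$$
where $0\le\lambda_1\le\gamma$, $\ \lambda_2>\beta\gamma/(Nt)$, and
$$
s(\lambda)=\frac\beta\lambda\,F^{-1}_{\beta\gamma/\lambda}\big(V_\lambda(\hat\pi_\lambda)+L\big).
$$

In parts (b) and (c) below, as in [1], $\theta^*$ is a minimizer of $R$. Write $R_*=R-R(\theta^*)$, $m_*=m(\cdot,\theta^*)$, $M_*=M(\cdot,\theta^*)$, and
$$
h(\lambda)=\pi_\lambda(R_*),\qquad \varphi(x)=\sup_\Theta\,(M_*-xR_*)\ge0 .
$$

### 1.2 The theorem

**Theorem 1.**

**(a) The bound is valid.** With probability at least $1-\epsilon$, for all $\rho$ and all atoms $\beta,\gamma$,
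$$
(Nt-\beta)\,(\rho-\pi_\beta)(R)\le F_\beta\big((\rho-\pi_\beta)(R)\big)\le B(\rho,\beta,\gamma).
$$

**(b) The bound becomes nonpositive.** With probability at least $1-\epsilon$, the following holds for all atoms $\beta,\gamma$, all $d,x>0$ and all $\delta\in(0,1)$. If
$$
(1-\delta)d\le\lambda h(\lambda)\le(1+\delta)d\quad\text{for all }\lambda\ge\beta, \tag{H1}
$$
$$
\gamma\le N/4,\qquad 2\gamma^2x/N\le\beta, \tag{H2}
$$
$$
(1-\delta)d\,\frac\gamma\beta\ge88\Big[(1+\delta)d+\frac{2\gamma^2}{N}\varphi(x)+L+2\Big], \tag{H3}
$$
then $B(\hat\pi_{\gamma/2},\beta,\gamma)\le0$ and
$$
\hat\pi_{\gamma/2}(R)\le\pi_\beta(R)\le\inf R+(1+\delta)d/\beta .
$$

**(c) The estimator is adaptive.** Suppose that $R$ and $\pi$ do not depend on $N$, that $\lambda h(\lambda)\to d\in(0,\infty)$ as $\lambda\to\infty$, and that $R_*\ge cM_*^\kappa$ for some $c>0$ and $\kappa\ge1$. Let $\nu$ be uniform on the powers of two in $[1,N)$. Among the pairs of atoms with $B(\hat\pi_{\gamma/2},\beta,\gamma)\le0$, let $(\hat\beta,\hat\gamma)$ be any pair with the largest $\beta$. For all large $N$, with probability at least $1-\epsilon$, such a pair exists and
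$$
\hat\pi_{\hat\gamma/2}(R)-\inf R\le 6\cdot10^6\,c^{-\frac1{2\kappa-1}}\Big[1+\frac3d\log\frac{\log N}{\epsilon}\Big]^{\frac{2\kappa}{2\kappa-1}}\Big(\frac dN\Big)^{\frac\kappa{2\kappa-1}} .
$$

These are the results of [1] at full strength.

- Part (a) is Theorem 1.39 of [1]. Its linearized form follows from (1). It gives the estimate of the effective temperature in Proposition 1.40 at once.
- Part (b) contains Theorem 1.50. We match the constants at the end of Section 3.
- Part (c) contains Corollaries 1.51 and 1.52. These use the Mammen–Tsybakov condition [8], in which $M$ is replaced by the average probability that the two classifiers disagree. That probability is at least $M$, so their condition implies ours.

The estimator in (c) does not use $c$, $\kappa$ or $d$. We have not optimized the numerical constants.

### 1.3 Previous work and what is new

Theorem 1 is due to Catoni [1], who built on Audibert's relative bounds [4]. It reappears in his monograph [2], and I know of no proof other than his. There are simpler analyses of Gibbs posteriors at a prescribed temperature; see Alquier [3], Syring and Martin [11], and Wang and Yang [12]. There are also other rules for learning the temperature, such as Grünwald's [7]. Those results do not show that the observable quantity $B$ becomes nonpositive, so they do not give (b) or (c).

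Most of Catoni's proof is devoted to (b). He derives separate PAC-Bayesian inequalities for the empirical risks, the entropies and the variance terms, using two further tilted priors. This takes nine intermediate results (1.41–1.49 in [1]), followed by several pages of expansions.

The contributions of this note are as follows.

1. **A new proof of (b).** We show that $B$ is controlled *deterministically* by one integral, evaluated at four temperatures (Lemma 2). Markov's inequality bounds that integral. This replaces all nine intermediate results and the expansions. The analysis of $B$ uses no entropy estimate, no auxiliary prior and no PAC-Bayesian inequality.
2. **A condensed proof of (a).** We keep Catoni's exponential inequality and his idea of using it twice, but one identity replaces the entropy computations. His argument substitutes a lower bound into $F_\beta$, which is increasing on $[0,1/t)$ only when $\beta\le Nt$. A short second case below covers the remaining values of $\beta$.
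3. **A short proof of the main transductive result**, Theorem 2.17 of [1], in a sharper form (Section 5).

The tools are classical. Identity (4) below is the three-point identity for relative entropy; see Csiszár [5]. Passing from free energies to mean energies by convexity is standard in statistical mechanics; see Griffiths [6]. The integral formula for the free energy is used throughout [1], and also in [9]. Section 5 uses an argument of Panchenko [10]. No result from these sources is assumed.

## 2. Proof of (a)

We may assume $K(\rho,\pi)<\infty$, since otherwise $B=\infty$. We use two elementary facts. For bounded $g$ and bounded $\log(d\mu'/d\mu)$,
$$
\rho(g)-K(\rho,\mu)\le\log\mu(e^g), \tag{3}
$$
$$
K(\rho,\mu)+K(\mu,\mu')=K(\rho,\mu')+(\rho-\mu)\Big(\log\frac{d\mu'}{d\mu}\Big). \tag{4}
$$
The Donsker–Varadhan inequality (3) is Jensen's inequality, and (4) follows by expanding the logarithms. For Gibbs measures the normalizing constants cancel in (4), which gives
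$$
K(\rho,\pi_\beta)+K(\pi_\beta,\hat\pi_\lambda)=K(\rho,\hat\pi_\lambda)+(\rho-\pi_\beta)(\beta R-\lambda r), \tag{5}
$$
$$
K(\rho,\hat\pi_{\lambda_2})+K(\hat\pi_{\lambda_2},\hat\pi_{\lambda_1})=K(\rho,\hat\pi_{\lambda_1})+(\lambda_2-\lambda_1)(\rho-\hat\pi_{\lambda_2})(r). \tag{6}
$$

**The event.** Fix atoms $\beta,\gamma$ and write $\mu=\pi_\beta$. Since $\psi_i=\sigma_i(\theta)-\sigma_i(\theta')$ lies in $\{-1,0,1\}$,
$$
1-t\psi_i=e^{-(\gamma\psi_i+C|\psi_i|)/N}.
$$
Independence and the arithmetic–geometric mean inequality give
$$
\mathbb E\prod_i(1-t\psi_i)\le\big(1-t[R(\theta)-R(\theta')]\big)^N.
$$
Equivalently, $\mathbb Ee^{G}\le1$, where
$$
G(\theta,\theta')=F_0\big(R(\theta)-R(\theta')\big)-\gamma\,[r(\theta)-r(\theta')]-Cm(\theta,\theta').
$$
By Markov's inequality, the event $\Omega_{\beta,\gamma}=\{(\mu\otimes\mu)(e^G)\le e^L\}$ fails with probability at most $e^{-L}=\epsilon\nu(\beta)\nu(\gamma)$. These probabilities sum to $\epsilon$, so it suffices to prove (a) on $\Omega_{\beta,\gamma}$.

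Apply (3) to $G$ with the measures $\rho\otimes\mu$ and $\mu\otimes\mu$. Use the convexity of $F_0$, and substitute (5) for $K(\rho,\mu)$. For all $\rho$ and $\lambda$ this gives
$$
F_\beta\big((\rho-\mu)(R)\big)\le K(\rho,\hat\pi_\lambda)+(\gamma-\lambda)(\rho-\mu)(r)+U_\lambda(\rho)+L, \tag{7}
$$
where, by (3) again,
$$
U_\lambda(\rho):=Cm(\rho,\mu)-K(\mu,\hat\pi_\lambda)\le V_\lambda(\rho).
$$

**Removing $\mu(r)$.** Take $\lambda_1,\lambda_2$ admissible in (2), and put $\rho_2=\hat\pi_{\lambda_2}$ and $\Delta=(\rho_2-\mu)(r)$. By (7) with $\lambda=\lambda_1$, it remains to prove
$$
U_{\lambda_1}(\rho)+(\gamma-\lambda_1)\Delta\le V_{\lambda_1}(\rho)+(\gamma-\lambda_1)s(\lambda_2). \tag{8}
$$
This is clear if $\Delta\le0$, so assume $\Delta>0$. Put
$$
y=\lambda_2\Delta/\beta,\qquad z=(\rho_2-\mu)(R),\qquad \Gamma=(\gamma-\lambda_2)\Delta+V_{\lambda_2}(\rho_2)+L .
$$
Take $\rho=\rho_2$ and $\lambda=\lambda_2$ in (5) and (7). They give $0<y\le z$ and $F_\beta(z)\le\Gamma$, respectively.

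*Case 1: $\Gamma\ge0$.* This always holds when $\beta\le Nt$. Convexity gives $F_\beta(y)\le\max\{F_\beta(0),F_\beta(z)\}\le\Gamma$. Rearranged, this says $F_{\beta\gamma/\lambda_2}(y)\le V_{\lambda_2}(\rho_2)+L$. Hence $\Delta\le s(\lambda_2)$, and (8) follows.

*Case 2: $\Gamma<0$.* The triangle inequality for $m$, together with (6) at $\rho=\mu$, gives
$$
U_{\lambda_1}(\rho)\le\big[Cm(\rho,\rho_2)-K(\rho_2,\hat\pi_{\lambda_1})\big]+U_{\lambda_2}(\rho_2)-(\lambda_2-\lambda_1)\Delta .
$$
By (3), the bracket is at most $V_{\lambda_1}(\rho)$. So the left side of (8) is at most $V_{\lambda_1}(\rho)+\Gamma-L\le V_{\lambda_1}(\rho)$, and (8) follows. ∎

We will also use the deterministic implication
$$
B(\rho,\beta,\gamma)\le0\quad\Longrightarrow\quad\beta<Nt<\gamma . \tag{9}
$$
To see it, suppose $\beta\ge Nt$. Then admissible parameters satisfy $\lambda_1\le\gamma<\lambda_2$. The affine function
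$$
a\mapsto K(\rho,\hat\pi_{\lambda_1})+(a-\lambda_1)(\rho-\hat\pi_{\lambda_2})(r)
$$
is nonnegative at $\lambda_1$ and, by (6), at $\lambda_2$. It is therefore nonnegative at $\gamma$, so $B\ge L>0$.

## 3. Proof of (b)

Let $\xi=r-r(\theta^*)-R_*$ be the centred excess empirical risk. The proof rests on the integral
$$
I_\lambda=\pi_\lambda\big(e^{\gamma|\xi|+Cm_*}\big),
$$
which is taken against a nonrandom measure.

**Lemma 2 (deterministic).** Let $4\beta\le\gamma\le N$. If $I_\lambda\le e^w$ for $\lambda\in\{2\beta,4\beta,\gamma/4,\gamma/2\}$, then
$$
B(\hat\pi_{\gamma/2},\beta,\gamma)\le\frac\gamma2\big[h(\gamma/4)-h(4\beta)\big]+9w+2L .
$$

*Proof.* Put $\hat h(\lambda)=\hat\pi_\lambda(r)-r(\theta^*)$. The functions $h$ and $\hat h$ are the derivatives of the concave functions $-\log\pi(e^{-\lambda R_*})$ and $-\log\pi(e^{-\lambda(R_*+\xi)})$. So both are nonincreasing, and
$$
\ell(\lambda):=\log\pi_\lambda(e^{-\lambda\xi})=\int_0^\lambda(h-\hat h).
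$$
Each of the four values of $\lambda$ is at most $\gamma$, so the maps $u\mapsto u^{\pm\gamma/\lambda}$ are convex. Jensen's inequality gives $e^{\pm\gamma\ell(\lambda)/\lambda}\le\pi_\lambda(e^{\mp\gamma\xi})\le e^w$. Thus
$$
|\ell(\lambda)|\le\lambda w/\gamma. \tag{10}
$$
It follows that the averages of $h$ and $\hat h$ over $[2\beta,4\beta]$ differ by at most $3w/\gamma$. The same holds over $[\gamma/4,\gamma/2]$. By monotonicity,
$$
\hat h(2\beta)\ge h(4\beta)-3w/\gamma,\qquad \hat h(\gamma/2)\le h(\gamma/4)+3w/\gamma. \tag{11}
$$

Next let $\lambda\in\{2\beta,\gamma/2\}$. By (10),
$$
\frac{d\hat\pi_\lambda}{d\pi_\lambda}=e^{-\lambda\xi-\ell(\lambda)}\le e^{\gamma|\xi|+w/2}.
$$
The triangle inequality and Jensen's inequality then give
$$
V_\lambda(\hat\pi_\lambda)\le C\hat\pi_\lambda(m_*)+\log\hat\pi_\lambda(e^{Cm_*})\le2\log\hat\pi_\lambda(e^{Cm_*})\le2\log\big(e^{w/2}I_\lambda\big)\le3w. \tag{12}
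$$

Take $\lambda_1=\gamma/2$ and $\lambda_2=2\beta$ in (2). These are admissible because $Nt\ge\gamma\tanh1\ge3\gamma/4$. The divergence term vanishes. By (1) and (12), $\frac\gamma2s(2\beta)\le3w+L$. Hence, by (11) and (12),
$$
B\le\Big(\frac\gamma2\big[h(\gamma/4)-h(4\beta)\big]+3w\Big)+(3w+L)+3w+L.\qquad∎
$$

**Lemma 3.** If $\gamma\le N/4$, then at every $\theta$,
$$
\mathbb E\,e^{\gamma|\xi|+Cm_*}\le2e^{2\gamma^2M_*/N}.
$$

*Proof.* Put $u=\gamma/N$, $\psi_i=\sigma_i(\theta)-\sigma_i(\theta^*)$ and $y_i=\pm u\psi_i+|\psi_i|\log\cosh u$. Since $0\le\log\cosh u\le u^2/2$, we have $|y_i|\le\frac98u|\psi_i|\le1$. Therefore
$$
e^{y_i}\le1+y_i+y_i^2\le1\pm u\psi_i+2u^2|\psi_i| .
$$
Take expectations, use $1+a\le e^a$, and multiply over $i$. This gives $\mathbb Ee^{\pm\gamma\xi+Cm_*}\le e^{2\gamma^2M_*/N}$. Add the bounds for the two signs. ∎

**Proof of (b).** Let $\Omega'_{\beta,\gamma}$ be the event that each of the four variables $I_\lambda$ in Lemma 2 is at most $4e^L\,\mathbb EI_\lambda$. By Markov's inequality it fails with probability at most $e^{-L}$. Put
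$$
\Omega_0=\bigcap_{\beta<\gamma}\big(\Omega_{\beta,\gamma}\cap\Omega'_{\beta,\gamma}\big).
$$
This event fails with probability at most $2\epsilon\sum_{\beta<\gamma}\nu(\beta)\nu(\gamma)\le\epsilon$. By (9) and Section 2, on $\Omega_0$ we have, for all $\rho$ and all atoms,
$$
B(\rho,\beta,\gamma)\le0\quad\Longrightarrow\quad\rho(R)\le\pi_\beta(R). \tag{13}
$$

Now assume (H1)–(H3). By (H3), $\gamma\ge88\beta$, so all four values of $\lambda$ are at least $2\beta$. For these values, (H1) gives
$$
\log\pi_\lambda(e^{\beta R_*})=\int_{\lambda-\beta}^{\lambda}h\le\beta h(\beta)\le(1+\delta)d .
$$
By (H2), $2\gamma^2M_*/N\le\beta R_*+2\gamma^2\varphi(x)/N$. So Lemma 3 shows that, on $\Omega_0$, Lemma 2 applies with
$$
w=(1+\delta)d+\frac{2\gamma^2}N\varphi(x)+L+\log8 .
$$
Using (H1) at $\gamma/4$ and $4\beta$, and $9\log8<22$, we get
$$
B(\hat\pi_{\gamma/2},\beta,\gamma)\le-\frac{(1-\delta)d\,\gamma}{8\beta}+11\Big[(1+\delta)d+\frac{2\gamma^2}N\varphi(x)+L+2\Big].
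$$
This is at most $0$ by (H3). The risk bound follows from (13) and (H1). ∎

**Matching Catoni's constants.** In Theorem 1.50 of [1], $\nu$ is uniform on $\{\alpha^k:0\le k<n\}$, where $n=\log N/\log\alpha$. We take $1<\alpha\le N$, since for larger $\alpha$ the grid is a single point. Choose his universal constants as
$$
A=\tfrac12,\qquad B_1=\tfrac1{88},\qquad B_2=1,\qquad B_3=B_4=2.
$$
His hypotheses are then (H1), the inequality $2\gamma^2\max\{x,1\}\le N\beta$, and (H3) with $L+2$ replaced by $8\log n+4\log(1/\epsilon)$.

These force $\gamma\ge88\beta$, and hence (H2). They also force $\gamma\ge\alpha\beta$, so $N\ge\alpha^2$ and $n\ge2$. Consequently
$$
L+2=2\log\lceil n\rceil+2+\log(1/\epsilon)\le8\log n+\log(1/\epsilon),
$$
and (H3) holds.

## 4. Proof of (c)

We exhibit one pair to which (b) applies with $\delta=1/2$. Since $\nu$ is uniform, $L$ is the same for all pairs. Let $Q=1+(L+2)/d$, let $q$ be the power of two in $[352Q,704Q)$, and put
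$$
\tau=c^{-\frac1{2\kappa-1}}\Big(\frac{4q^2d}N\Big)^{\frac\kappa{2\kappa-1}} .
$$
Let $\beta$ be the power of two in $(d/(2\tau),\,d/\tau]$, and let $\gamma=q\beta$.

As $N\to\infty$ we have $q\asymp\log\log N$, $\beta\to\infty$ and $\gamma=O(N/q)$. So for large $N$ both $\beta$ and $\gamma$ are atoms, $\gamma\le N/4$, and (H1) holds.

Put $v=dN/(4\gamma^2)$ and $x=1/(cv^{\kappa-1})$. Considering the cases $M_*\le v$ and $M_*>v$ shows that
$$
M_*\le v+M_*^\kappa/v^{\kappa-1}\le v+xR_* .
$$
Thus $\varphi(x)\le v$, that is, $2\gamma^2\varphi(x)/N\le d/2$. Condition (H3) follows, because
$$
88(2d+L+2)\le176\,dQ\le dq/2 .
$$
Also, $cv^\kappa=(d/\beta)^{2\kappa}\tau^{1-2\kappa}\ge d/\beta$. Hence $2\gamma^2x/N=d/(2cv^\kappa)\le\beta$, which completes (H2).

On $\Omega_0$ we therefore have $B(\hat\pi_{\gamma/2},\beta,\gamma)\le0$. So $(\hat\beta,\hat\gamma)$ exists and $\hat\beta\ge\beta$. By (13),
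$$
\hat\pi_{\hat\gamma/2}(R)-\inf R\le h(\hat\beta)\le h(\beta)\le\frac{3d}{2\beta}\le3\tau .
$$
Finally, $q<704Q$, $\ \kappa/(2\kappa-1)\le1$, $\ 12\cdot704^2<6\cdot10^6$, and $L+2\le3\log(\epsilon^{-1}\log N)$ for large $N$. This gives the stated bound. ∎

## 5. The shadow-sample bound

This section is independent of Sections 2–4. Extend the sample by independent copies, so that $Z_{i+jN}$ has the law of $Z_i=(X_i,Y_i)$ for every $j\ge1$. Let $\mathbb E'$ denote integration over these copies only.

For $k\ge1$, let $\bar r_k$ be the error rate on the first $(k+1)N$ points. Let $[\theta]_k$ be the set of parameters that classify these points as $\theta$ does. The sets $[\theta]_k$ partition $\Theta$ into finitely many cells.

Let $\Pi_k$ be a probability measure on $\Theta$ that may depend measurably on all the data. Assume it is invariant under cyclic shifts of each row $(Z_i,Z_{i+N},\dots,Z_{i+kN})$. Put
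$$
H_k(\theta)=-\mathbb E'\log\Pi_k([\theta]_k),\qquad \Phi_a(p)=-\frac1a\log\big(1-(1-e^{-a})p\big).
$$
For $a>0$, the function $\Phi_a$ is a convex increasing bijection of $[0,1]$.

**Theorem 4.** With probability at least $1-\epsilon$, for all $\theta$, $k\ge1$ and $\lambda>0$,
$$
\Phi_{\lambda/N}\Big(\frac{r(\theta)+kR(\theta)}{k+1}\Big)\le r(\theta)+\frac{H_k(\theta)+\log\big(k(k+1)/\epsilon\big)+1}{\lambda}. \tag{14}
$$

*Proof.* Put
$$
S=\sup_{k,\theta,\lambda}\Big\{\lambda\big[\Phi_{\lambda/N}(\bar r_k(\theta))-r(\theta)\big]+\log\frac{\Pi_k([\theta]_k)}{k(k+1)}\Big\}.
$$
This is measurable, because rational $\lambda$ suffice and the supremum over $\theta$ equals the $\Pi_k$-essential supremum.

Fix $k$ and the data, and shift the rows independently and uniformly at random. The cells, their masses and $\bar r_k$ do not change. On a given cell, $r$ becomes an average of $N$ independent Bernoulli variables whose means average to $\bar r_k$. By the arithmetic–geometric mean inequality, $e^{-\lambda r}$ has mean at most $e^{-\lambda\Phi_{\lambda/N}(\bar r_k)}$.

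So, for any real $a$, the event $\{\lambda[\Phi_{\lambda/N}(\bar r_k)-r]>a\}$ has probability at most $e^{-a}$. As $\lambda$ varies these events are nested, since each is a lower tail of $r$. Their union therefore obeys the same bound.

On a cell of mass $p>0$, take $a=b+\log(k(k+1)/p)$. Sum over the cells, use the fact that shifts preserve the law of the data, and sum over $k$. This gives $\mathbb P(S>b)\le e^{-b}$ for every $b$.

We finish as in Lemma 1 of [10]. For $b=\log(1/\epsilon)$, integrating the tail gives $\mathbb E(S-b)_+\le\epsilon$. By Markov's inequality, with probability at least $1-\epsilon$,
$$
\mathbb E'S\le b+\mathbb E'(S-b)_+\le b+1 .
$$
Apply $\mathbb E'$ to each term in the supremum. Since $\mathbb E'\bar r_k=(r+kR)/(k+1)$, Jensen's inequality gives (14). ∎

**Comparison with [1].** Theorem 2.17 of [1] is (14), solved for $R(\theta)$, with the additive constant $1$ replaced by
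$$
\chi=\log J+\Sigma+\eta\Big[\lambda(1-r(\theta))+\log\frac{\epsilon\eta}J\Big],\qquad \Sigma=\sum_{j=0}^{J-1}\eta_j\log\frac{\eta_j}{\eta_{j+1}} .
$$
Here $1=\eta_0>\eta_1>\dots>\eta_J=\eta>0$ is an arbitrary sequence. For $N\le10^9$, Catoni's choice gives the constant $4.7$ and an extra term $1/(10N)$.

Theorem 4 implies his inequality for every such sequence. His inequality is trivial unless its right side is below $1$, so it suffices to show that $\chi\ge1$ in that case. There $\lambda(1-r(\theta))+\log\epsilon>\chi+\log2$, and hence
$$
(1-\eta)\chi>(1-\eta)\log J+\Sigma+\eta\log(2\eta).
$$

- If $J\ge2$, use $\Sigma\ge\sum_j(\eta_j-\eta_{j+1})=1-\eta$. The right side is then at least $1-\eta+\log2+\eta\log\eta>1-\eta$, so $\chi>1$.
- If $J=1$, we get $\chi>\log(1/\eta)+\frac{\eta}{1-\eta}\log2$. For $\eta\le1/e$, the first term is at least $1$. For $\eta>1/e$, we have $1-\eta<\log2$, so the two terms are at least $1-\eta$ and $\eta$, respectively. Again $\chi>1$.
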